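\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\fra}{\mathfrak{a}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\av}{av}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Instability of generalized K\"ahler structures]{Instability of generalized K\"ahler structures \\ under small deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Kodaira--Spencer stability theorem does not hold for compact generalized K\"ahler manifolds. In every even real dimension at least eight we construct a real-analytic family $\J_\tau$, $\tau\in\C$, of generalized complex structures on a compact solvmanifold, all twisted by the same closed $3$-form, such that $\J_\tau$ belongs to a generalized K\"ahler pair if and only if $\tau$ is real. The second member of the pair is not assumed to be invariant, nor to be close to a given structure. In particular, the closed pure spinor in Goto's stability theorem cannot be dispensed with in the twisted setting.

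On the product of two Inoue surfaces we prove that $\J_\tau$ is the whole Kuranishi family. This gives a non-rigid generalized complex structure which is generalized K\"ahler, while none of its non-trivial small deformations is.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a manifold of real dimension $2n$ and let $H$ be a closed real $3$-form on $M$. The bundle $TM\oplus T^*M$ carries the pairing and the bracket
\[
\langle X+\xi,X'+\xi'\rangle=\tfrac12\big(\xi(X')+\xi'(X)\big),\qquad
[X+\xi,X'+\xi']_H=[X,X']+\mathcal{L}_X\xi'-\iota_{X'}d\xi+\iota_{X'}\iota_XH.
\]
A \emph{generalized complex structure} on $(M,H)$ is an orthogonal endomorphism $\J$ of $TM\oplus T^*M$, with $\J^2=-\mathrm{Id}$, whose $i$-eigenbundle is involutive (\cite{Hit,Gua1}). A \emph{generalized K\"ahler structure} consists of two commuting generalized complex structures $\J_1,\J_2$ for which $\langle \J_1\cdot,\J_2\cdot\rangle$ is positive-definite. By \cite{Gua2}, this is the bi-Hermitian geometry found in \cite{GHR}. We shall say that $\J_1$ is \emph{of K\"ahler type} if such a $\J_2$ exists.

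By a theorem of Kodaira and Spencer \cite{KS}, small deformations of a compact K\"ahler manifold are K\"ahler. The analogous statement is false for balanced metrics (\cite{AB}), for locally conformally K\"ahler metrics (\cite{Bel}) and for pluriclosed metrics (\cite{FT}). In generalized geometry the \emph{stability problem} reads as follows: given a generalized K\"ahler structure $(\J_1,\J_2)$ on a compact manifold, can every small deformation of $\J_1$ be completed to a generalized K\"ahler structure?

Goto \cite{Goto} proved that this can be done along analytic families when $\J_2$ is defined by a closed, nowhere vanishing pure spinor; a shorter proof was given in \cite{Cav1}. The theorem is one of the main sources of examples, since it produces non-trivial generalized K\"ahler structures from any non-zero holomorphic Poisson structure on a compact K\"ahler manifold. The problem without the assumption on $\J_2$ is formulated, and studied by Hodge-theoretic methods, in \cite[Section 8.2]{Cav2}. Infinitesimal deformations of the pair are discussed in \cite{Bar}. To our knowledge, it has remained open whether being of K\"ahler type is an open condition. We show that it is not.

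In Section \ref{sec_family} we start from the generalized K\"ahler structures on Inoue surfaces found in \cite{AG}. On the product $M=S_1\times S_2\times Y$ of two such surfaces and a compact K\"ahler manifold, we transform one of the two generalized complex structures by a closed \emph{complex} $2$-form. This gives a family $\J_\tau$, $\tau\in\C$. Our main result, Theorem \ref{main}, states that $\J_\tau$ is of K\"ahler type if and only if $\tau\in\R$. Stability therefore fails in every even real dimension at least eight.

On solvmanifolds, non-existence results for special metrics are usually reduced to the Lie algebra by the symmetrization of \cite{Bel}. This method does not apply directly here, because the conditions on $\J_2$ are non-linear. In Section \ref{sec_partners} we prove instead that any $\J_2$ compatible with $\J_\tau$ has a non-empty compact set of symplectic leaves transverse to those of $\J_\tau$. In Section \ref{sec_nonex} we show that a solvable Lie group acts on this set, by an action which depends on $\J_2$. An invariant measure plays the role of a foliation cycle (compare \cite{Sul}) and reduces the problem to a computation on $\mathfrak{aff}(\R)\oplus\mathfrak{aff}(\R)$.

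Finally, in Section \ref{sec_kur} we prove that on $S_1\times S_2$ every small deformation of $\J_0$ is equivalent to some $\J_\tau$. Hence the structures of K\"ahler type form a real line in a complex one-dimensional Kuranishi family, and they are all $B$-field transforms of $\J_0$.

\section{Generalized complex structures on products of Inoue surfaces} \label{sec_family}

\subsection{Preliminaries}
We refer to \cite{Gua1,Gua2} for the facts recalled in this subsection. A complex $2$-form $B$ acts on $T_\C M\oplus T^*_\C M$ by $e^B(X+\xi)=X+\xi+\iota_XB$, and one has
\[
[e^Bv,e^Bv']_H=e^B[v,v']_{H+dB}.
\]
Given a subbundle $P\subset T_\C M$ with annihilator $\Ann P$, we consider the maximal isotropic subbundle
\[
L(P,B)\coloneqq e^B(P\oplus\Ann P)=\{X+\xi \,:\, X\in P,\ \xi\rvert_P=(\iota_XB)\rvert_P\}.
\]
It depends on $B$ only through its restriction to $P$, and it is involutive if and only if
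\begin{equation}\label{involutive}
P \text{ is involutive}\quad\text{and}\quad (H+dB)\rvert_{\Lambda^3P}=0.
\end{equation}

Let $g$ be a Riemannian metric, $b$ a real $2$-form and $J_\pm$ two $g$-orthogonal almost complex structures, with $i$-eigenbundles $T^{1,0}_\pm$. Set
\begin{equation}\label{ell}
\ell_\pm\coloneqq\{X+\iota_Xb\pm g(X,\cdot)\,:\,X\in T^{1,0}_\pm\},\qquad
L_1\coloneqq\ell_+\oplus\ell_-,\qquad L_2\coloneqq\ell_+\oplus\overline{\ell}_-.
\end{equation}
If $L_1$ and $L_2$ are involutive, then they are the $i$-eigenbundles of a generalized K\"ahler structure. Every generalized K\"ahler structure arises in this way from unique data $(g,b,J_\pm)$. In that case $J_\pm$ are integrable and the forms $\omega_\pm\coloneqq g(J_\pm\cdot,\cdot)$ satisfy
\begin{equation}\label{torsion}
H+db=-d^c_+\omega_+=d^c_-\omega_-,\qquad d^c_\pm\coloneqq i(\overline\partial_\pm-\partial_\pm).
\end{equation}
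Moreover, the bivector field $(J_++J_-)g^{-1}$ is a real Poisson structure (\cite{LZ}, see also \cite{AG}).

\subsection{The family}
Take a matrix in $\mathrm{SL}(3,\mathbb{Z})$ with a real eigenvalue $\lambda>1$ and non-real eigenvalues $\mu,\overline\mu$, so that $\lambda\lvert\mu\rvert^2=1$. Let $(a_1,a_2,a_3)\in\R^3$ and $(b_1,b_2,b_3)\in\C^3$ be eigenvectors for $\lambda$ and $\mu$. Denote by $w=x+iy$ the coordinate on the upper half-plane $\mathbb{H}$. The corresponding \emph{Inoue surface} $S$ is the compact quotient of $\mathbb{H}\times\C$ by the group generated by
\begin{equation}\label{deck}
(w,z)\mapsto(\lambda w,\mu z),\qquad (w,z)\mapsto(w+a_k,z+b_k),\quad k=1,2,3
\end{equation}
(see \cite{Ino}). It is an almost abelian solvmanifold. The real forms
\[
u=\frac{dx}{y},\qquad \theta=\frac{dy}{y},\qquad \rho=\frac{i}{2}\,y\,dz\wedge d\overline z
\]
descend to $S$.

From now on, $S_1,S_2$ are two such surfaces, $(Y,g_Y,\omega_Y)$ is a compact connected K\"ahler manifold, possibly a point, and
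\[
M\coloneqq S_1\times S_2\times Y,\qquad n\coloneqq 4+\dim_\C Y.
\]
An index $j\in\{1,2\}$ marks the objects coming from $S_j$. We have the structure equations
\begin{equation}\label{streq}
du_j=u_j\wedge\theta_j,\qquad d\theta_j=0,\qquad d\rho_j=\theta_j\wedge\rho_j.
\end{equation}
We fix the closed $3$-form
\[
H\coloneqq u_1\wedge\rho_1+u_2\wedge\rho_2.
\]
It is not exact, because its product with the closed form $\theta_1\wedge u_2\wedge\theta_2\wedge\rho_2$ is a volume form on $S_1\times S_2$.

Let $V\subset TM$ be the distribution of real rank four tangent to the variables $z_1,z_2$. Let $P\subset T_\C M$ be the involutive subbundle defined by
\[
\Ann P=\C\langle u_1-i\theta_1,\,u_2-i\theta_2\rangle\oplus\Lambda^{0,1}T^*Y,
\]
where we note that $u_j-i\theta_j=d\overline w_j/y_j$. The rank of $P$ is $n+2$ and $P\cap\overline P=V_\C$. For $\tau\in\C$ we set
\begin{equation}\label{Btau}
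B_\tau\coloneqq-i(\rho_1+\rho_2)+\tau\,\theta_1\wedge\theta_2.
\end{equation}

\begin{proposition}\label{family}
For every $\tau\in\C$, the bundle $L(P,B_\tau)$ is the $i$-eigenbundle of a generalized complex structure $\J_\tau$ on $(M,H)$, which depends polynomially on $\operatorname{Re}\tau$ and $\operatorname{Im}\tau$. If $\tau\in\R$, then $\J_\tau$ is of K\"ahler type.
\end{proposition}
\begin{proof}
By \eqref{streq},
\[
H+dB_\tau=(u_1-i\theta_1)\wedge\rho_1+(u_2-i\theta_2)\wedge\rho_2
\]
vanishes on $P$. Thus $L(P,B_\tau)$ is involutive for all $\tau$, by \eqref{involutive}.

We first treat $\tau=0$. Consider the product of $g_Y$ with the Tricerri metrics (\cite{Tri}),
\[
g_0=\sum_{j=1}^2\big(u_j^2+\theta_j^2+y_j\lvert dz_j\rvert^2\big)+g_Y,
\]
and let $W_0$ be the $g_0$-orthogonal complement of $V$. Let $I_+$ be the product complex structure, and let $I_-$ be equal to $I_+$ on $W_0$ and to $-I_+$ on $V$. The fundamental form of $(g_0,I_+)$ is $\kappa+\rho_1+\rho_2$, with $\kappa\coloneqq u_1\wedge\theta_1+u_2\wedge\theta_2+\omega_Y$. For $X$ of type $(1,0)$ or $(0,1)$ with respect to $I_+$ we have, respectively,
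\[
\pm g_0(X,\cdot)=-i\,\iota_X(\kappa+\rho_1+\rho_2).
\]
Applying \eqref{ell} to the data $(g_0,0,I_\pm)$, separately on $V$ and on $W_0$, we get
\[
L_1=L(P,B_0),\qquad L_2=L\big((W_0)_\C\oplus V^{1,0},-i\kappa\big),
\]
with $V^{1,0}$ spanned by $\partial_{z_1},\partial_{z_2}$. The form $\kappa$ is closed and each summand of $H$ contains some $d\overline z_j$, so $L_2$ is involutive as well. Hence $\J_0$ is a generalized complex structure of K\"ahler type.

For arbitrary $\tau$, define the real $2$-form
\[
C_\tau\coloneqq(\operatorname{Re}\tau)\,\theta_1\wedge\theta_2+(\operatorname{Im}\tau)\,u_1\wedge\theta_2.
\]
Since $u_1=i\theta_1$ on $P$, we have $L(P,B_\tau)=e^{C_\tau}L(P,B_0)$. This is the $i$-eigenbundle of $\J_\tau\coloneqq e^{C_\tau}\J_0e^{-C_\tau}$. When $\tau$ is real, $C_\tau$ is closed, and conjugation by $e^{C_\tau}$ sends generalized K\"ahler structures on $(M,H)$ to generalized K\"ahler structures on $(M,H)$.
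\end{proof}

\section{Compatible bi-Hermitian structures} \label{sec_partners}

Throughout this section we fix $\tau\in\C$ and we assume that $(\J_\tau,\J')$ is a generalized K\"ahler structure on $(M,H)$. We denote its data by $(g,b,J_\pm)$, so that $L_1=L(P,B_\tau)$ in \eqref{ell}. We stress that $J_\pm$ need not be related to the product complex structure.

\begin{lemma}\label{linear}
Let $W$ be the $g$-orthogonal complement of $V$. Then:
\begin{itemize}
\item[{\normalfont(i)}] $V$ and $W$ are $J_\pm$-invariant, $W=\ker(J_+-J_-)$ and $W^{1,0}=W_\C\cap P$,
\item[{\normalfont(ii)}] $b(X,X')=B_\tau(X,X')$ for all $X,X'\in W^{1,0}$,
\item[{\normalfont(iii)}] at each $p\in M$, the restriction of $J_++J_-$ to $V_p$ is either zero or invertible.
\end{itemize}
\end{lemma}
\begin{proof}
Projecting $L_1=\ell_+\oplus\ell_-$ to $T_\C M$ we find
\begin{equation}\label{sumP}
P=T^{1,0}_++T^{1,0}_-.
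\end{equation}
The elements of $\Ann P$ are therefore of type $(0,1)$ for both $J_+$ and $J_-$. Their common real kernel is $V$. It follows that $V$, and hence $W$, is $J_\pm$-invariant, and that the image of $J_+-J_-$ is contained in $V$.

The kernel of $J_+-J_-$ is $J_+$-invariant and its $(1,0)$-part is $T^{1,0}_+\cap T^{1,0}_-$. By \eqref{sumP}, the latter has complex dimension $2n-(n+2)=n-2$. So $J_+-J_-$ has rank four and its image is $V$. As it is skew-symmetric, its kernel is $W$. Finally, $W^{1,0}\subset P$, while $W^{0,1}\cap P\subset W_\C\cap\overline P\cap P=\{0\}$. This proves (i).

If $X\in W^{1,0}$, then both elements $X+\iota_Xb\pm g(X,\cdot)$ lie in $L_1$. Hence $X+\iota_Xb\in L(P,B_\tau)$, and (ii) follows by evaluating on $X'\in P$.

The commutator $[J_+,J_-]=(J_+-J_-)(J_++J_-)$ is skew-symmetric and anticommutes with $J_+$. On $V_p\cong\C^2$ it thus corresponds to the real part of a $(2,0)$-form, which is either zero or non-degenerate. Since $J_+-J_-$ is invertible on $V_p$, we obtain (iii).
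\end{proof}

We do not know a priori that $W$ is integrable. The next result shows that it is so along the compact set
\[
\Sigma\coloneqq\{p\in M\,:\,(J_++J_-)\rvert_{V_p}=0\}.
\]
The last part of the proof is the argument used in \cite{AG} for commuting complex structures.

\begin{proposition}\label{Sigma}
The set $\Sigma$ is non-empty. It is a disjoint union of connected injectively immersed submanifolds $\mathcal{S}$ with $T\mathcal{S}=W\rvert_{\mathcal{S}}$, and
\begin{equation}\label{HonW}
(H+db)\rvert_{\Lambda^3W_p}=0,\qquad p\in\Sigma.
\end{equation}
\end{proposition}
\begin{proof}
On $W$ we have $J_++J_-=2J_+$. By Lemma \ref{linear}(iii), the image of $J_++J_-$ at $p$ is then $W_p$ if $p\in\Sigma$, and $T_pM$ otherwise.

Suppose that $\Sigma$ is empty. Then $J_++J_-$ is everywhere invertible, so that $T^{1,0}_+\cap T^{0,1}_-=\{0\}$ and $L_2$ projects isomorphically onto $T_\C M$. This means that $L_2=L(T_\C M,B')$ for a smooth complex $2$-form $B'$. By \eqref{involutive} we get $H=-dB'$, which is impossible, as $H$ is not exact.

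The set $\Sigma$ is the locus where the Poisson structure $(J_++J_-)g^{-1}$ has rank $2n-4$. The rank is constant along symplectic leaves, so $\Sigma$ is a union of leaves, and their tangent spaces are given by $W$.

Each of these leaves $\mathcal{S}$ is a complex submanifold for both $J_+$ and $J_-$. The two structures agree on $\mathcal{S}$, and so do $\omega_+$ and $\omega_-$. Therefore $d^c_+\omega_+$ and $d^c_-\omega_-$ have the same pull-back to $\mathcal{S}$. By \eqref{torsion} these pull-backs are also opposite to each other. Hence they vanish, which is \eqref{HonW}.
\end{proof}

\section{Non-existence of generalized K\"ahler structures} \label{sec_nonex}

Let $\fra\cong\mathfrak{aff}(\R)\oplus\mathfrak{aff}(\R)$ be the Lie algebra with basis $\{U_1,T_1,U_2,T_2\}$ and non-zero brackets $[T_j,U_j]=U_j$. We denote the dual basis again by $\{u_1,\theta_1,u_2,\theta_2\}$. It satisfies the first two equations in \eqref{streq}. We also set
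\[
Z_j\coloneqq U_j-iT_j\in\fra\otimes\C,
\]
so that the forms $u_k-i\theta_k$ vanish on $Z_1,Z_2$, and $(\theta_1\wedge\theta_2)(Z_1,Z_2)=-1$.

\begin{lemma}\label{algebra}
Let $\beta,r_1,r_2\in\Lambda^2\fra^*$ be real $2$-forms such that
\begin{equation}\label{algeq}
dr_1=\theta_1\wedge r_1,\qquad dr_2=\theta_2\wedge r_2,\qquad d\beta+u_1\wedge r_1+u_2\wedge r_2=0.
\end{equation}
Then $(\beta+ir_1+ir_2)(Z_1,Z_2)$ is a real number.
\end{lemma}
\begin{proof}
We omit wedge products. For
\[
\gamma=c_1\,u_1\theta_1+c_2\,u_2\theta_2+c_3\,u_1u_2+c_4\,u_1\theta_2+c_5\,\theta_1u_2+c_6\,\theta_1\theta_2
\]
we have
\begin{align}
d\gamma&=c_3\,(u_1\theta_1u_2-u_1u_2\theta_2)+c_4\,u_1\theta_1\theta_2-c_5\,\theta_1u_2\theta_2, \label{dgamma}\\
\theta_1\gamma&=-c_3\,u_1\theta_1u_2-c_4\,u_1\theta_1\theta_2+c_2\,\theta_1u_2\theta_2. \notag
\end{align}
The equation $d\gamma=\theta_1\gamma$ thus amounts to $c_3=c_4=0$ and $c_2=-c_5$. Taking $\gamma=r_1$, we can write
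\[
r_1=c_1\,u_1\theta_1+\theta_1\alpha-d\alpha,\qquad \alpha\coloneqq c_5\,u_2+c_6\,\theta_2.
\]
The real form $\beta_1\coloneqq u_1\alpha$ satisfies $d\beta_1=u_1(\theta_1\alpha-d\alpha)=u_1r_1$. Since $u_1\theta_1$ and $d\alpha=c_5u_2\theta_2$ vanish on $(Z_1,Z_2)$, we also have
\[
(\beta_1-ir_1)(Z_1,Z_2)=\big((u_1-i\theta_1)\,\alpha\big)(Z_1,Z_2)=0.
\]
Exchanging the indices, we obtain a real $2$-form $\beta_2$ with $d\beta_2=u_2r_2$ and $(\beta_2-ir_2)(Z_1,Z_2)=0$. Consequently
\[
(\beta+ir_1+ir_2)(Z_1,Z_2)=(\beta+\beta_1+\beta_2)(Z_1,Z_2),
\]
and the real form $\beta+\beta_1+\beta_2$ is closed, by \eqref{algeq}. By \eqref{dgamma}, it is a real linear combination of $u_1\theta_1$, $u_2\theta_2$ and $\theta_1\theta_2$. The values of these three forms on $(Z_1,Z_2)$ are $0$, $0$ and $-1$.
\end{proof}

We now return to the setting of Section \ref{sec_partners}. Since $W$ is a complement of $V$, each $X\in\fra$ determines a unique smooth section $\hat X$ of $W$ which has no component along $TY$ and satisfies
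\[
u_j(\hat X)=u_j(X),\qquad \theta_j(\hat X)=\theta_j(X),\qquad j=1,2.
\]

\begin{lemma}\label{average}
There is a probability measure $\nu$ on $\Sigma$ such that the map $\av\colon\Omega^k(M)\to\Lambda^k\fra^*$,
\[
\av(\varphi)(X_1,\ldots,X_k)\coloneqq\int_\Sigma\varphi(\hat X_1,\ldots,\hat X_k)\,d\nu,
\]
satisfies
\[
\av(d\varphi)=d\av(\varphi),\qquad \av(u_j\wedge\varphi)=u_j\wedge\av(\varphi),\qquad \av(\theta_j\wedge\varphi)=\theta_j\wedge\av(\varphi).
\]
\end{lemma}
\begin{proof}
Let $X,X'\in\fra$. The field $[\hat X,\hat X']$ has no component along $TY$, because $\hat X$ and $\hat X'$ are tangent to the fibres of $M\to Y$. If $\alpha$ is one of the forms $u_j,\theta_j$, then $\alpha(\hat X)$ and $\alpha(\hat X')$ are constant, so that
\[
\alpha([\hat X,\hat X'])=-d\alpha(\hat X,\hat X')=\alpha([X,X']).
\]
Along $\Sigma$, the field $[\hat X,\hat X']$ lies in $W$, since $\hat X$ and $\hat X'$ are tangent to the leaves $\mathcal{S}$ of Proposition \ref{Sigma}. We conclude that
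\begin{equation}\label{brackets}
[\hat X,\hat X']=\widehat{[X,X']}\qquad\text{along }\Sigma.
\end{equation}

As $M$ is compact, $\hat X$ is complete. Let $c\colon\R\to M$ be an integral curve with $c(0)\in\Sigma$. For every leaf $\mathcal{S}\subset\Sigma$ the set $c^{-1}(\mathcal{S})$ is open, by uniqueness of integral curves. The closed set $c^{-1}(\Sigma)$ is then open, hence equal to $\R$, and by connectedness $c$ lies in a single leaf.

Thus $X\mapsto\hat X$ is an action of $\fra$ by complete vector fields on each leaf. By \cite{Pal} it integrates to an action of the simply connected Lie group $A$ with Lie algebra $\fra$. Every element of $A$ is a product of exponentials, so it acts on $\Sigma$ as the restriction of a composition of flows on $M$. In particular, it acts by a homeomorphism.

The group $A$ is solvable, hence amenable, and $\Sigma$ is compact and non-empty. So there is an $A$-invariant Borel probability measure $\nu$ on $\Sigma$. Differentiating the invariance along flows gives
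\begin{equation}\label{zeromean}
\int_\Sigma \hat Xf\,d\nu=0,\qquad X\in\fra,\quad f\in C^\infty(M).
\end{equation}
Now expand $d\varphi(\hat X_0,\ldots,\hat X_k)$ by the invariant formula for the exterior derivative. The terms involving derivatives have integral zero, by \eqref{zeromean}. The terms involving brackets give $d\av(\varphi)(X_0,\ldots,X_k)$, by \eqref{brackets}. The other two identities hold because $u_j(\hat X)$ and $\theta_j(\hat X)$ are constant.
\end{proof}

\begin{theorem}\label{main}
Let $M=S_1\times S_2\times Y$ be the product of two Inoue surfaces as in \eqref{deck} and a compact K\"ahler manifold. The generalized complex structure $\J_\tau$ on $(M,H)$ is of K\"ahler type if and only if $\tau\in\R$.
\end{theorem}
\begin{proof}
One implication is contained in Proposition \ref{family}. For the other, let $(\J_\tau,\J')$ be a generalized K\"ahler structure, with data $(g,b,J_\pm)$. Using Lemma \ref{average}, define the real forms
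\[
\beta\coloneqq\av(b),\qquad r_j\coloneqq\av(\rho_j),\quad j=1,2.
\]
From \eqref{streq} we get $dr_j=\theta_j\wedge r_j$. From \eqref{HonW} we get
\[
0=\av(H+db)=u_1\wedge r_1+u_2\wedge r_2+d\beta.
\]
Hence \eqref{algeq} holds.

The complex vector fields $\hat Z_j=\hat U_j-i\hat T_j$ are annihilated by $\Ann P$, so they are sections of $W_\C\cap P=W^{1,0}$. Lemma \ref{linear}(ii) and \eqref{Btau} yield
\[
b(\hat Z_1,\hat Z_2)=-i(\rho_1+\rho_2)(\hat Z_1,\hat Z_2)-\tau.
\]
Integrating with respect to $\nu$, we obtain
\[
\tau=-(\beta+ir_1+ir_2)(Z_1,Z_2),
\]
which is real by Lemma \ref{algebra}.
\end{proof}

Taking $Y$ to be a complex torus and $\tau=it$, we obtain the following

\begin{corollary}
For every $n\geq4$ there exist a compact solvmanifold $M$ of real dimension $2n$, a closed $3$-form $H$ and a real-analytic family of generalized complex structures on $(M,H)$, parametrized by $t\in\R$, whose member at $t$ is of K\"ahler type only for $t=0$.
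\end{corollary}

\begin{remark}
By the proof of Proposition \ref{family}, $\J_{it}$ is conjugate to $\J_0$ by the non-closed real form $t\,u_1\wedge\theta_2$. Hence the fixed endomorphism $\J_0$ is integrable with respect to all the cohomologous $3$-forms $H+t\,d(u_1\wedge\theta_2)$, and it is of K\"ahler type only for $t=0$. In particular, the obstruction is not detected by the class of the twisting form, the symplectic foliation or the transverse complex structure.
\end{remark}

\begin{remark}
The non-exactness of $H$ is used in Proposition \ref{Sigma}, and the two Inoue factors are needed to form $\theta_1\wedge\theta_2$. Our argument does not decide stability for exact $H$, or in real dimensions four and six.
\end{remark}

\section{The Kuranishi family in real dimension eight} \label{sec_kur}

We now take $Y$ to be a point. Two generalized complex structures on $(M,H)$ will be called \emph{equivalent} if they are conjugate by an automorphism of $TM\oplus T^*M$ which covers a diffeomorphism and preserves the pairing and the bracket. Being of K\"ahler type is invariant under equivalence.

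The $i$-eigenbundle $L$ of a generalized complex structure is a Lie algebroid. Its complex $(\Gamma(\Lambda^\bullet L^*),d_L)$ is elliptic, and we denote the cohomology by $H^\bullet(L)$. Identifying $\overline L$ with $L^*$ by $2\langle\cdot,\cdot\rangle$, nearby structures are the graphs of small sections $\phi$ of $\Lambda^2L^*$ which solve the Maurer--Cartan equation. Fix a Hermitian metric on $L$ and a volume form. We shall use the deformation theorem of \cite[Section 5]{Gua1} in the following form. On a compact manifold, every sufficiently small deformation of $L$ is equivalent to the graph of a small solution of
\begin{equation}\label{kuranishi}
d_L\phi+\tfrac12[\phi,\phi]=0,\qquad d_L^*\phi=0,
\end{equation}
and a small solution of \eqref{kuranishi} is determined by its harmonic part. These solutions form the \emph{Kuranishi family}.

We first consider a single Inoue surface $S$, with $H=u\wedge\rho$ and $L=L(P,-i\rho)$, where now $P=\ker d\overline w$. We use the volume form $u\wedge\theta\wedge\rho$ and the Hermitian metric on $L$ for which the local frame
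\[
y\,\partial_w,\qquad y^{-1}d\overline w,\qquad y^{-1/2}e^{-i\rho}\partial_z,\qquad y^{-1/2}e^{-i\rho}\partial_{\overline z}
\]
is orthonormal. This metric is invariant under \eqref{deck}. We write $\varphi_L$ for the pull-back of a form $\varphi$ by the projection from $L$ to the complexified tangent bundle.

\begin{lemma}\label{cohomology}
On $S$, the spaces of harmonic sections of $\Lambda^kL^*$, for $k=0,1,2$, are respectively $\C$, $\C\,\theta_L$ and $\{0\}$.
\end{lemma}
\begin{proof}
The holomorphic tangent bundle splits as $\T_S=\T_w\oplus\T_z$, the summands being spanned by $\partial_w$ and $\partial_z$. By \cite{Ino}, one has $b_1(S)=1$, $b_2(S)=0$ and $H^q(S,\T_S)=0$ for all $q$. By the Hodge theory of compact complex surfaces (\cite[Chapter IV]{BHPV}), it follows that $h^{0,1}=1$ and $h^{1,0}=h^{1,1}=h^{0,2}=0$.

We bound the cohomology of the conjugate Lie algebroid $\overline L$. Let $\ell_+$ be the bundle \eqref{ell} for the generalized K\"ahler structure on $S$ described in the proof of Proposition \ref{family}. Then $\overline\ell_+=\overline L_1\cap\overline L_2$ is a subalgebroid of $\overline L$, isomorphic to $T^{0,1}S$. Its bracket with $\overline L$ makes $Q\coloneqq\overline L/\overline\ell_+$ a holomorphic vector bundle, locally spanned by the classes of $dw$ and $e^{i\rho}\partial_z$.

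The class of $dw$ is holomorphic, because $[X+\xi,dw]_H=d(Xw)=0$ for $X$ of type $(0,1)$. The projection $Q\to T_\C S/T^{0,1}S=\T_S$ is holomorphic, because the projection to $T_\C S$ preserves brackets. We thus have an exact sequence of holomorphic bundles
\[
0\to\T_w^*\to Q\to\T_z\to0.
\]
Filtering $\Lambda^\bullet\overline L^*$ by the powers of the ideal generated by $Q^*$, we obtain a spectral sequence converging to $H^\bullet(\overline L)$, with
\[
E_1^{p,q}=H^q(S,\Lambda^pQ^*).
\]
The spaces $E_1^{0,q}$ have dimensions $1,1,0$ for $q=0,1,2$. Since $\T_w$ and $\T_z^*$ are direct summands of $\T_S$ and $\T_S^*$, we have $E_1^{1,0}=E_1^{1,1}=0$.

An element of $E_1^{2,0}=H^0(S,\T_w\otimes\T_z^*)$ has the form $f\,\partial_w\otimes dz$, where $f$ is holomorphic on $\mathbb{H}\times\C$ and invariant under the translations in \eqref{deck}. These translations form a lattice in $\R\times\C$. So $f$ is bounded on each level set of $y$ and, by Liouville's theorem, does not depend on $z$. The subgroup of $\R$ generated by the $a_k$ is non-zero and invariant under $\lambda^{-1}$, hence dense, so $f$ is constant. As $\lambda\neq\mu$, invariance under the first map in \eqref{deck} forces $f=0$.

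We have shown that $H^0(L)=\C$, $\dim H^1(L)\leq1$ and $H^2(L)=0$. It remains to check that the non-zero closed section $\theta_L$ is coclosed. For a function $f$, the $L^2$-product of $d_Lf$ and $\theta_L$ is a constant multiple of
\[
\int_S(y\,\partial_wf)\;u\wedge\theta\wedge\rho.
\]
This integral vanishes, since $\iota_{y\partial_w}(u\wedge\theta\wedge\rho)$ is a constant multiple of the closed form $d\overline w\wedge dz\wedge d\overline z$.
\end{proof}

\begin{theorem}\label{kurthm}
On $M=S_1\times S_2$, the Kuranishi family of $\J_0$ consists of the structures $\J_\tau$, with $\tau$ in a neighbourhood of $0\in\C$. A sufficiently small deformation of $\J_0$ is of K\"ahler type if and only if it is equivalent to $\J_0$, and there are arbitrarily small deformations which are not equivalent to $\J_0$.
\end{theorem}
\begin{proof}
The Lie algebroid $L=L(P,B_0)$ is the product of those of the two factors. With respect to the product metric, its Laplacian is the sum of the two Laplacians, so its space of harmonic sections is the tensor product of the two harmonic spaces. By Lemma \ref{cohomology}, in degree two it is spanned by
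\[
\varepsilon\coloneqq(\theta_1\wedge\theta_2)_L.
\]

We claim that $L(P,B_\tau)$ is the graph of $\tau\varepsilon$. Let $v\in L$ have vector part $X$, and write
\[
\iota_X(\theta_1\wedge\theta_2)=\xi'+\xi'',\qquad \xi'\in\C\langle dw_1,dw_2\rangle\subset\overline L,\quad \xi''\in\C\langle d\overline w_1,d\overline w_2\rangle\subset L.
\]
Then $e^{\tau\theta_1\wedge\theta_2}v=v'+\tau\xi'$, where $v'\coloneqq v+\tau\xi''\in L$ again has vector part $X$. As an element of $L^*$, the form $\xi'$ equals $\iota_{v'}\varepsilon$. Since $v\mapsto v'$ is an automorphism of $L$, the claim follows.

Thus $\tau\varepsilon$ solves the Maurer--Cartan equation. It is harmonic, so it solves \eqref{kuranishi}. As these sections exhaust the harmonic space, they include all small solutions of \eqref{kuranishi}, which proves the first statement.

By Theorem \ref{main}, $\J_\tau$ is of K\"ahler type exactly when $\tau$ is real. In that case it is equivalent to $\J_0$, through the closed real form $\tau\,\theta_1\wedge\theta_2$. For non-real $\tau$ it is not of K\"ahler type, and therefore not equivalent to $\J_0$.
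\end{proof}

\end{document}
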